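\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\RR{\mathbf{R}}
\def\CC{\mathbf{C}}
\def\Ex{\mathbb{E}}
\def\Prob{\operatorname{Prob}}
\def\Cov{\operatorname{Cov}}
\def\Var{\operatorname{Var}}

\begin{document}

\title{The Dependence between the Row and Column Sums\\
of a Random Integer Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be chosen uniformly from the $m\times n$ matrices of nonnegative
integers with total~$N$. Good's estimate for the number of contingency
tables treats the row sums and the column sums of $X$ as independent.
We determine the sign and the strength of their dependence, exactly and
for every shape and density. Any Schur-convex function of the row sums
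is nonnegatively correlated with any Schur-convex function of the column
sums. The largest correlation between two arbitrary functions is
$\bigl((m-1)(n-1)/(mn(m+1)(n+1))\bigr)^{1/2}$, whatever the value of
$N\ge2$. For 0-1 matrices the sign is reversed and the maximal
correlation is $(mn)^{-1/2}$. For general distributions of the entries,
we show that margins always attract on the exponential scale if and only
if the variance function is convex, and always repel if and only if it
is concave. This proves a conjecture of Shapiro on tables with bounded
entries.
\end{abstract}

\section{Introduction}

Let $R=(r_1,\dots,r_m)$ and $C=(c_1,\dots,c_n)$ be vectors of
nonnegative integers with the same sum~$N$. Let $M_1(R,C)$ be the number
of matrices over $\{0,1,2,\dots\}$ with row sums $R$ and column
sums~$C$, and let $M_{-1}(R,C)$ be the number of them whose entries lie
in $\{0,1\}$. We treat the two problems together, using a parameter
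$\a\in\{1,-1\}$ to say which is meant.

Choose a matrix of the appropriate kind uniformly among those with
total~$N$, and write $\RR$ and $\CC$ for its vectors of row and column
sums. If these were independent, $M_\a(R,C)$ would be equal to
\[
 G_1(R,C)=\frac{\prod_i\binom{n+r_i-1}{r_i}\prod_j\binom{m+c_j-1}{c_j}}
               {\binom{mn+N-1}{N}}
 \quad\text{or}\quad
 G_{-1}(R,C)=\frac{\prod_i\binom{n}{r_i}\prod_j\binom{m}{c_j}}
               {\binom{mn}{N}} .
\]
This is the independence estimate of Good~\cite{good}. Its error is the
factor
\begin{equation}\label{ratio}
 \frac{M_\a(R,C)}{G_\a(R,C)}
 =\frac{\Prob(\RR=R,\ \CC=C)}{\Prob(\RR=R)\Prob(\CC=C)} .
\end{equation}

For constant margins, Canfield and McKay showed that \eqref{ratio} tends
to $e^{1/2}$ in the integer case~\cite{CM} and to $e^{-1/2}$ in the 0-1
case~\cite{CM01}, when the matrix is roughly square and the density is
not extreme. Formulas for other ranges were found by Greenhill and
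McKay~\cite{GM} and by Barvinok and Hartigan~\cite{BH}. For unequal
margins the error can be very large. Barvinok proved that, on the
exponential scale, the two margins attract in the integer
case~\cite{Bar09} and repel in the 0-1 case~\cite{Bar10}; Lyu and
Pak~\cite{LP} analysed a family of intermediate examples.
Shapiro~\cite{Shapiro} considered entries bounded by a constant
$\kappa$ with $1<\kappa<\infty$. He found attracting margins and
conjectured that repelling margins also exist for each such~$\kappa$.
More recently, $M_1$ has been shown to be log-concave along
lines~\cite{LMY} and to be approximable in randomized polynomial
time~\cite{OAI}.

The comparisons with $G_\a$ just listed are all asymptotic. Our aim is
to describe the dependence between $\RR$ and $\CC$ by exact statements
which need no hypothesis on the size, shape or density.

Call a vector \textit{admissible} if it is a possible value of $\RR$
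(or of $\CC$, as the context requires). Write $R\preceq R'$ if, for
every $k$, the $k$ largest entries of $R$ have sum at most that of the
$k$ largest entries of~$R'$. A function $f$ on admissible vectors is
\textit{increasing}, or Schur-convex, if $R\preceq R'$ implies
$f(R)\le f(R')$. Thus an increasing function is symmetric and measures
how uneven its argument is. The least vectors in this order are the
\textit{balanced} ones, whose entries differ by at most~1.

Here is the main theorem.

\begin{thm}\label{main}
Let $m,n,N\ge2$, and assume $N\le mn-2$ if $\a=-1$.
\begin{itemize}
\item[(a)] If $g$ is increasing, then $\a\,\Ex\bigl(g(\CC)\mid\RR=R\bigr)$
is an increasing function of~$R$. If $f$ and $g$ are both increasing,
then
\[
 \a\Cov\bigl(f(\RR),g(\CC)\bigr)\ge0 .
\]
\item[(b)] For all real functions $f$ and $g$, symmetric or not,
\[
 \bigl|\Cov\bigl(f(\RR),g(\CC)\bigr)\bigr|
 \le\rho\,\sqrt{\Var f(\RR)\,\Var g(\CC)},
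\]
where
\[
 \rho=\sqrt{\frac{(m-1)(n-1)}{mn(m+\a)(n+\a)}}\,.
\]
Equality holds for the nonconstant functions $f=\sum_i r_i^2$ and
$g=\sum_j c_j^2$.
\end{itemize}
\end{thm}

\begin{cor}\label{events}
Under the conditions of Theorem~\ref{main}, let $A$ be any event
determined by the row sums and $B$ any event determined by the column
sums. Then
\[
 |\Prob(A\cap B)-\Prob(A)\Prob(B)|\le\frac\rho4\le\frac1{4\sqrt{mn}} .
\]
\end{cor}

\begin{cor}\label{counts}
Under the conditions of Theorem~\ref{main}, let $R,C$ be admissible.
\begin{itemize}
\item[(a)] $\Prob(\RR\succeq R,\ \CC\succeq C)$ is at least
$\Prob(\RR\succeq R)\Prob(\CC\succeq C)$ in the integer case, and at
most this product in the 0-1 case.
\item[(b)] With $L=\binom{N+m-1}{N}\binom{N+n-1}{N}$, we have
$M_1(R,C)\ge G_1(R,C)/L$ and $M_{-1}(R,C)\le L\,G_{-1}(R,C)$.
\item[(c)] If $C$ is balanced, then $-\a M_\a(R,C)/G_\a(R,C)$ is an
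increasing function of~$R$. If $R$ is balanced too, then
$M_1(R,C)\ge G_1(R,C)$ and $M_{-1}(R,C)\le G_{-1}(R,C)$.
\end{itemize}
\end{cor}

Part (a) is an exact form of Barvinok's attraction and repulsion, and
part (b) recovers the direction of his asymptotic inequalities. For
constant margins, the inequality $M_1\ge G_1$ in part (c) was noted
in~\cite{CM} as a consequence of a conjecture made there; the opposite
inequality for 0-1 matrices is attributed there to Ordentlich and
Roth~\cite{OR}.

\begin{rem}
Let $h_R$ be the product of the complete homogeneous symmetric
polynomials of degrees $r_1,\dots,r_m$ in $y_1,\dots,y_n$. Cuttler,
Greene and Skandera~\cite{CGS} proved that $h_R(y)/h_R(1,\dots,1)$ is
increasing in $R$ for $y\ge0$. This quotient is the probability
generating function of $\CC$ given $\RR=R$. Their inequality is
therefore the case of Theorem~\ref{main}(a) in which $g(C)$ is the
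symmetrization of the monomial~$y^C$. See~\cite{CKS} for related
positivity questions.
\end{rem}

Table~\ref{small} illustrates part (a) of the theorem. The same example
shows that the counts need not satisfy the lattice condition of the FKG
inequality. Omitting zero entries, we have $31\succ22\succ211$ but
\[
 M_1(31,22)\,M_1(22,211)=8<9=M_1(31,211)\,M_1(22,22).
\]

\begin{table}[ht]
\caption{$\Prob(\CC\succeq C\mid\RR=R)$ for integer matrices with
$m=n=N=4$. Each column decreases.}\label{small}
\centering
\begin{tabular}{c|cccc}
 & $C=4$ & $C=31$ & $C=22$ & $C=211$\\ \hline
$R=4$    & 0.114 & 0.457 & 0.629 & 0.971\\
$R=31$   & 0.050 & 0.350 & 0.500 & 0.950\\
$R=22$   & 0.040 & 0.280 & 0.460 & 0.940\\
$R=211$  & 0.025 & 0.250 & 0.400 & 0.925\\
$R=1111$ & 0.016 & 0.203 & 0.344 & 0.906
\end{tabular}
\end{table}

Our second theorem identifies the property of the entries that decides
the sign. Let $\kappa\in\{1,2,\dots,\infty\}$, and give each integer $x$
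with $0\le x\le\kappa$ a weight $w(x)>0$. Put
$K(\theta)=\log\sum_x w(x)e^{\theta x}$. We assume that $K$ is finite on
an interval $(-\infty,\theta_*)$ which $K'$ maps onto $(0,\kappa)$; this
is automatic for finite~$\kappa$. The \textit{variance function} $V$ on
$(0,\kappa)$ is defined by $V(K'(\theta))=K''(\theta)$.

Let $E_w(R,C)$ be the right side of \eqref{ratio} when the matrices of
total $N$ are chosen with probability proportional to
$\prod_{i,j}w(X_{ij})$. Call $(R,C)$ \textit{interior} if it is the pair
of margins of a real matrix with all entries in $(0,\kappa)$.
Following~\cite{Bar09}, let $R^{(k)}$ consist of $k$ copies of $kR$, and
let $C^{(k)}$ consist of $k$ copies of~$kC$.

\begin{thm}\label{general}
For interior margins the limit
\[
 \gamma(R,C)=\lim_{k\to\infty}k^{-2}\log E_w(R^{(k)},C^{(k)})
\]
exists. We have $\gamma\ge0$ for all interior margins of all sizes if
and only if $V$ is convex, and $\gamma\le0$ for all of them if and only
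if $V$ is concave. If $V$ is strictly convex or strictly concave, then
$\gamma(R,C)\ne0$ whenever neither $R$ nor $C$ is constant.
\end{thm}

Integer matrices have $V(z)=z(1+z)$ and 0-1 matrices have $V(z)=z(1-z)$,
so Barvinok's two results are special cases. We also obtain Shapiro's
conjecture.

\begin{cor}\label{shapiro}
For matrices with entries in $\{0,1,\dots,\kappa\}$, all equally
weighted, and $1<\kappa<\infty$, there are margins with $\gamma>0$ and
margins with $\gamma<0$.
\end{cor}

These results have a clear limitation. The events in \eqref{ratio} are
usually far too improbable for Theorem~\ref{main}(b) to control their
relative error. We do not obtain an asymptotic formula for arbitrary
margins, nor the two-sided bounds of \cite[Conjecture~1]{CM}.

The main step in the proof is to show that a comparison between two
different conditional distributions reduces to the sign of an expected
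$2\times2$ minor of a single random table. That sign is supplied by
Cauchy's determinant. The remaining tools are known: Harris's
correlation argument for monotone Markov chains~\cite{Harris}, and the
principle that a monotone chain has its second eigenvalue at an
increasing eigenfunction (see~\cite{KK}). Monotonicity in the order
$\preceq$ was studied for the Young graph by Bufetov and
Gorin~\cite{BG}. The implication from concavity of $V$ to $\gamma\le0$
is essentially the tensorization theorem of Lata{\l}a and
Oleszkiewicz~\cite{LO}; we include a proof.

Throughout, $e_i$ is the $i$th unit vector. If $b_i\ge b_k$, then
$B+e_i\succeq B+e_k$. Conversely, if $R\preceq R'$, then a rearrangement
of $R$ can be reached from $R'$ by repeatedly moving one unit from an
entry to another entry which is smaller by at least~2
\cite[Chap.\,5]{MOA}. These moves preserve admissibility. Hence a
symmetric function $f$ is increasing if and only if
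\begin{equation}\label{test}
 f(B+e_1)\ge f(B+e_2)
 \quad\text{whenever $b_1>b_2\ge0$ and $B+e_1$ is admissible.}
\end{equation}

\section{A determinant inequality}

For a matrix $X$ put $W_{ij}=1+\a X_{ij}$. These numbers are nonnegative
in both cases, and row $i$ of $W$ has sum $n+\a r_i$.

\begin{lemma}\label{det}
Suppose that $r_i\ge r_k$ and $c_j\ge c_l$, where $i\ne k$ and $j\ne l$.
Then
\[
 \a\sum_X\,(W_{ij}W_{kl}-W_{il}W_{kj})\ge0,
\]
where $X$ runs over the matrices counted by $M_\a(R,C)$.
\end{lemma}

\begin{proof}
We may take $i=j=1$ and $k=l=2$. The number $M_\a(R,C)$ is the
coefficient of $x^Ry^C$ in
\[
 \Omega=\prod_{p=1}^m\prod_{q=1}^n(1-\a x_py_q)^{-\a}.
\]
Weighting each matrix by $W_{pq}$ divides the factor indexed by $(p,q)$
by $1-\a x_py_q$. Indeed, for $\a=1$ it replaces $(1-u)^{-1}$ by
$(1-u)^{-2}$, and for $\a=-1$ it replaces $1+u$ by~$1$. Put
$\Pi=\prod_{p,q\le2}(1-\a x_py_q)$. Since
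\[
 \frac1{(1-\a x_1y_1)(1-\a x_2y_2)}-\frac1{(1-\a x_1y_2)(1-\a x_2y_1)}
 =\frac{\a(x_1-x_2)(y_1-y_2)}{\Pi},
\]
the quantity in the lemma is
\begin{equation}\label{coeff}
 [x^Ry^C]\;(x_1-x_2)(y_1-y_2)\,\Omega/\Pi .
\end{equation}

For integers $\lambda_1\ge\lambda_2\ge0$, let $s_\lambda$ be the Schur
polynomial in two variables, so that
\begin{equation}\label{alt}
 (x_1-x_2)\,s_\lambda(x_1,x_2)
 =x_1^{\lambda_1+1}x_2^{\lambda_2}-x_1^{\lambda_2}x_2^{\lambda_1+1}.
\end{equation}
Call a power series \textit{good} if it is a nonnegative combination of
terms $s_\lambda(x_1,x_2)s_\mu(y_1,y_2)$ multiplied by monomials in the
other variables. A product of good series is good, by the
Littlewood--Richardson rule~\cite[Chap.\,7]{EC2}.

For $q\ge3$, the two factors of $\Omega$ indexed by $(1,q)$ and $(2,q)$
have product
\[
 \sum_{d\ge0}s_{(d,0)}(x_1,x_2)\,y_q^d
 \qquad\text{or}\qquad
 1+s_{(1,0)}(x_1,x_2)\,y_q+s_{(1,1)}(x_1,x_2)\,y_q^2,
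\]
which is good. The same applies to $(p,1)$ and $(p,2)$ for $p\ge3$. The
factors with $p,q\ge3$ are plainly good. The four remaining factors have
product $\Pi^{-\a}$. For $\a=1$, Cauchy's identity gives
$\Pi^{-1}=\sum_\lambda s_\lambda(x_1,x_2)s_\lambda(y_1,y_2)$, which is
good. It follows that both $\Omega$ and $\Omega/\Pi$ are good, for
either value of~$\a$.

The negative term in \eqref{alt} has a smaller exponent on $x_1$ than
on~$x_2$, so it cannot contribute to \eqref{coeff} when $r_1\ge r_2$.
The same is true for $y_1,y_2$. Hence \eqref{coeff} is nonnegative.
\end{proof}

We note a classical consequence of the fact that $\Omega$ is good. The
coefficient of $x_1^{r_1}x_2^{r_2}$ in $s_\lambda$, for
$r_1+r_2=\lambda_1+\lambda_2$, is 1 if
$|r_1-r_2|\le\lambda_1-\lambda_2$ and 0 otherwise. Therefore
\begin{equation}\label{schur}
 M_\a(R',C')\le M_\a(R,C)\qquad\text{if $R'\succeq R$ and $C'\succeq C$.}
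\end{equation}

\section{Monotonicity of the column sums}

Given $\RR=R$, the rows of the matrix are independent, and each is
uniform among the rows with the prescribed sum. Define
\[
 (Tg)(R)=\Ex\bigl(g(\CC)\mid\RR=R\bigr),\qquad
 (T^*f)(C)=\Ex\bigl(f(\RR)\mid\CC=C\bigr).
\]
Permuting the rows does not change the column sums, so $Tg$ is symmetric
for every~$g$. Similarly $T^*f$ is always symmetric.

\begin{thm}\label{mono}
The operators $\a T$ and $\a T^*$ take increasing functions to
increasing functions.
\end{thm}

\begin{proof}
By transposition it suffices to treat~$T$. Let $g$ be increasing and let
$B$ be as in \eqref{test}. Choose $Y$ uniformly among the matrices with
row sums $B$, and put $W_{ij}=1+\a Y_{ij}$. The numbers $u_i=n+\a b_i$
are positive for $i=1,2$.

Fix $i\in\{1,2\}$. Choose a column $j$ with probability $W_{ij}/u_i$ and
add 1 to~$Y_{ij}$. The result $X$ is uniform among the matrices with row
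sums $B+e_i$. To see this, observe that $X$ can arise from each $j$ with
$X_{ij}\ge1$, and that the corresponding value of $W_{ij}$ is $X_{ij}$
in both cases. The sum of these values is $b_i+1$, which does not depend
on~$X$.

Now condition on the vector $C$ of column sums of $Y$, and label the
columns so that $c_1\ge\dots\ge c_n$. The matrix $Y$ is then uniform
among those with margins $B,C$, and column $j$ is chosen with
probability $p_i(j)=\Ex(W_{ij}\mid C)/u_i$. The identity
$\sum_lW_{il}=u_i$ holds for every $Y$, so for $1\le k<n$ we have
\begin{align*}
 \sum_{j\le k}\bigl(p_1(j)-p_2(j)\bigr)
 &=\frac1{u_1u_2}\sum_{j\le k}\sum_{l=1}^n
      \Ex\bigl(W_{1j}W_{2l}-W_{1l}W_{2j}\mid C\bigr)\\
 &=\frac1{u_1u_2}\sum_{j\le k<l}
      \Ex\bigl(W_{1j}W_{2l}-W_{1l}W_{2j}\mid C\bigr),
\end{align*}
the terms with $j,l\le k$ cancelling in pairs. By Lemma~\ref{det},
\begin{equation}\label{partial}
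 \a\sum_{j\le k}\bigl(p_1(j)-p_2(j)\bigr)\ge0 .
\end{equation}

If $C+e_j$ is not admissible, then $p_1(j)=p_2(j)=0$; such indices form
an initial segment and may be omitted. On the other indices,
$g(C+e_j)$ is nonincreasing in~$j$. Since $p_1$ and $p_2$ both have
sum~1, summation by parts and \eqref{partial} give
\[
 \a\sum_j\bigl(p_1(j)-p_2(j)\bigr)\,g(C+e_j)\ge0 .
\]
Averaging over $C$ yields $\a(Tg)(B+e_1)\ge\a(Tg)(B+e_2)$, which is
\eqref{test} for~$\a Tg$.
\end{proof}

\section{Association of the row sums}

\begin{thm}\label{assoc}
If $f$ and $h$ are increasing, then $\Cov\bigl(f(\RR),h(\RR)\bigr)\ge0$.
\end{thm}

\begin{proof}
Let $\pi_N$ be the distribution of $\RR$ when the total is~$N$. It is
proportional to $\prod_i\omega(r_i)$, where $\omega(r)$ is
$\binom{n+r-1}{r}$ or $\binom nr$. In both cases
\begin{equation}\label{omega}
 (r+1)\,\omega(r+1)=(n+\a r)\,\omega(r).
\end{equation}
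For $R$ with sum $N$ and $S$ with sum $N-1$, define
\[
 (Df)(R)=\sum_i\frac{r_i}{N}\,f(R-e_i),\qquad
 (Uf)(S)=\sum_i\frac{n+\a s_i}{mn+\a(N-1)}\,f(S+e_i).
\]
Here and below, terms with coefficient zero are omitted. By
\eqref{omega}, the two transitions $D$ and $U$ are time reversals of
each other with respect to $\pi_N$ and $\pi_{N-1}$. So $P=DU$ is the
transition operator of a Markov chain which is reversible with respect
to~$\pi_N$. The chain can move a unit between any two entries whenever
the result is admissible, and it can stay where it is. It is therefore
irreducible and aperiodic.

We show that $D$ and $U$ take increasing functions to increasing
functions. They clearly preserve symmetry, so we use \eqref{test}. Let
$b_1>b_2$, with $B$ of the appropriate sum, and let $k\in\{1,2\}$. First,
\[
 N\,(Df)(B+e_k)=f(B)+\sum_ib_i\,f(B-e_i+e_k).
\]
The first entry of $B-e_i$ is at least its second, so each term is at
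least as large for $k=1$ as for $k=2$. Next,
$(mn+\a(N-1))\,(Uf)(B+e_k)$ is equal to
\begin{align*}
 &f(B+2e_k)+\sum_i(n+b_i)\,f(B+e_i+e_k)&&\text{if $\a=1$,}\\
 &f(B+e_1+e_2)+\sum_i(n-b_i-\chi_i)\,f(B+e_i+e_k)&&\text{if $\a=-1$,}
\end{align*}
where $\chi_1=\chi_2=1$ and $\chi_i=0$ otherwise. All the coefficients
are nonnegative and independent of~$k$. The first entry of $B+e_i$ is at
least its second, and $B+2e_1\succeq B+e_1+e_2\succeq B+2e_2$. Again
each term is at least as large for $k=1$ as for $k=2$.

Consequently $P^th$ is increasing for every $t\ge0$. The chain moves
only between vectors of the form $S+e_i$ and $S+e_k$, and these are
comparable. Writing $\langle\cdot,\cdot\rangle$ for the inner product
in $L^2(\pi_N)$, reversibility gives
\begin{multline*}
 \langle f,(I-P)P^th\rangle\\
 =\tfrac12\sum_{R,R'}\pi_N(R)P(R,R')\bigl(f(R)-f(R')\bigr)
        \bigl(P^th(R)-P^th(R')\bigr)\ge0 .
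\end{multline*}
Since $P^th$ tends to the mean of $h$, the sum of the left side over
$t\ge0$ is $\Cov(f(\RR),h(\RR))$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
The first statement of (a) is Theorem~\ref{mono}. For the second, write
\[
 \a\Cov\bigl(f(\RR),g(\CC)\bigr)=\Cov\bigl(f(\RR),(\a Tg)(\RR)\bigr)
\]
and apply Theorem~\ref{assoc}.

For (b), let $q(R)=\sum_ir_i(r_i-1)$, and define $q(C)$ in the same way.
The function $q$ is strictly increasing, because
$q(B+e_1)-q(B+e_2)=2(b_1-b_2)$. Our hypotheses ensure that both $\RR$
and $\CC$ can be unbalanced, so $q(\RR)$ and $q(\CC)$ are not constant.

Given $\RR=R$, we have $\Ex X_{ij}=r_i/n$ and
\[
 \Ex\,X_{ij}(X_{ij}-1)=\frac{(1+\a)\,r_i(r_i-1)}{n(n+\a)} .
\]
The latter is trivial for $\a=-1$, and for $\a=1$ it is the quotient of
$[u^{r_i}]\,2u^2(1-u)^{-n-2}$ by $[u^{r_i}]\,(1-u)^{-n}$. Using the
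independence of the rows and $\sum_{i\ne k}r_ir_k=N(N-1)-q(R)$, we find
\begin{equation}\label{regress}
 (Tq)(R)=\frac{N(N-1)}n+\beta_n\,q(R),\qquad
 \beta_n=\frac{\a(n-1)}{n(n+\a)} .
\end{equation}
The transposed identity holds for $T^*$ with $\beta_m$, and
$\beta_m\beta_n=\rho^2$. Thus
\[
 \Cov\bigl(q(\RR),q(\CC)\bigr)=\beta_n\Var q(\RR)=\beta_m\Var q(\CC),
\]
which proves the statement about equality.

The operator $A=TT^*$ is self-adjoint and positive semidefinite on
$L^2(\pi_N)$. By Theorem~\ref{mono} it preserves increasing functions.
By \eqref{regress}, the centred function $q_0=q-\Ex\,q(\RR)$ satisfies
$Aq_0=\rho^2q_0$.

Suppose that $Af=\mu f$, where $f$ has mean zero and $\mu>\rho^2$. Then
$f$ lies in the range of $T$, so it is symmetric. As $q_0$ is strictly
increasing and there are finitely many admissible vectors, there is a
constant $c$ such that $cq_0+f$ and $cq_0-f$ are both increasing.
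Applying $\mu^{-t}A^t$ shows that
\[
 c\,(\rho^2/\mu)^t\,q_0\pm f
\]
is increasing for every~$t$. Letting $t\to\infty$, both $f$ and $-f$ are
increasing. Every admissible vector is comparable with a balanced one,
so $f$ is constant, and hence $f=0$.

Therefore $\|T^*f\|^2=\langle Af,f\rangle\le\rho^2\|f\|^2$ for all $f$
of mean zero. For $f$ and $g$ of mean zero,
$\Cov(f(\RR),g(\CC))=\Ex\bigl((T^*f)(\CC)\,g(\CC)\bigr)$, and (b)
follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{events} and~\ref{counts}]
Corollary~\ref{events} and Corollary~\ref{counts}(a) follow by applying
the theorem to indicator functions.

There are $L$ pairs of nonnegative integer vectors of lengths $m,n$ and
sum~$N$. By \eqref{schur},
\[
 \Prob(\RR=R,\,\CC=C)\le\Prob(\RR\succeq R,\,\CC\succeq C)
 \le L\Prob(\RR=R,\,\CC=C).
\]
Summing \eqref{schur} over one of the margins shows in the same way that
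$\Prob(\RR\succeq R)\Prob(\CC\succeq C)$ lies between
$\Prob(\RR=R)\Prob(\CC=C)$ and $L$ times that product. Now part (b)
follows from part (a) and~\eqref{ratio}.

If $C$ is balanced, the event $\CC\preceq C$ says that $\CC$ is a
rearrangement of~$C$. So the ratio \eqref{ratio} equals
$\Prob(\CC\preceq C\mid\RR=R)/\Prob(\CC\preceq C)$. The negative of the
indicator of this event is increasing, which gives the first claim
of~(c). The ratio has mean 1 under $\pi_N$, and a balanced $R$ is least
in the order. This gives the second claim.
\end{proof}

\section{Proof of Theorem~\ref{general}}

Define $\Phi$ on $(0,\kappa)$ by
$\Phi(K'(\theta))=\theta K'(\theta)-K(\theta)$. Then $\Phi'$ is the
inverse function of $K'$, and $\Phi''=1/V$. The function $\Phi$ extends
continuously to $0$, and to $\kappa$ if $\kappa$ is finite, with
infinite slope at these points.

Let $(R,C)$ be interior, and put $a_i=r_i/n$, $b_j=c_j/m$ and
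$\lambda=N/(mn)$. Let $Z=(z_{ij})$ be the unique minimizer of
$\sum\Phi(z_{ij})$ among real matrices with margins $R,C$ and entries
between $0$ and~$\kappa$. Because of the infinite slopes, all its
entries lie in $(0,\kappa)$. Hence there are Lagrange multipliers with
\begin{equation}\label{lagrange}
 \Phi'(z_{ij})=\theta_i+\eta_j .
\end{equation}
This is the maximum entropy matrix used
in~\cite{Bar09,Bar10,Shapiro}, and the next lemma extends the limit
formulas of those papers to arbitrary weights.

\begin{lemma}\label{limit}
The limit $\gamma(R,C)$ exists and equals $mn\,\Gamma$, where
\[
 \Gamma=\frac1m\sum_i\Phi(a_i)+\frac1n\sum_j\Phi(b_j)-\Phi(\lambda)
        -\frac1{mn}\sum_{i,j}\Phi(z_{ij}).
\]
\end{lemma}

\begin{proof}
By the local limit theorem, the total weight of the sequences of length
$\ell$ and integer sum $\ell z$ is $\exp(-\ell\Phi(z)+O(\log\ell))$, for
fixed $z\in(0,\kappa)$. Applied to each row, to each column and to the
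whole matrix, this accounts for the first three terms of~$\Gamma$. It
remains to show that the matrices with margins $R^{(k)},C^{(k)}$ have
total weight $\exp\bigl(-k^2\sum\Phi(z_{ij})+o(k^2)\bigr)$.

Each cell of a $km\times kn$ matrix is a copy of some cell $(i,j)$.
Give it the value $x$ with probability
$w(x)\exp\bigl((\theta_i+\eta_j)x-K(\theta_i+\eta_j)\bigr)$,
independently of the other cells. Its mean is~$z_{ij}$. A matrix with
margins $R^{(k)},C^{(k)}$ then has probability equal to its weight
multiplied by $\exp\bigl(k^2\sum\Phi(z_{ij})\bigr)$. So it suffices to
show that these margins occur with probability $e^{-o(k^2)}$.

Let the \textit{border} consist of the last $d=\lceil k^{0.9}\rceil$
rows and the last $d$ columns, and call the rest the \textit{inner}
matrix. The entries have exponential moments. Hence, for large $k$,
with probability at least $\frac12$ each row sum and each column sum of
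the inner matrix differs from its mean by at most $k^{0.6}$. Let these
differences be $\xi_p$ for the rows and $\xi'_q$ for the columns, and
let $\Xi=\sum_p\xi_p=\sum_q\xi'_q=O(k^{1.6})$.

Fill the border with the mean values, modified as follows. Subtract
$\xi_p/d$ from each border cell of inner row~$p$, subtract $\xi'_q/d$
from each border cell of inner column~$q$, and add $\Xi/d^2$ to each
cell of the $d\times d$ corner. This gives a real matrix with the
required margins, and each modification is $O(k^{-0.2})$. By the
integrality of network flows, its entries can be rounded up or down to
integers without changing the margins or the inner matrix. The
$O(k^{1.9})$ border values so obtained lie in a fixed finite subset of
the support of~$w$. They occur with probability $e^{-O(k^{1.9})}$, as
required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
For a real vector $\tau=(\tau_1,\dots,\tau_m)$ and $u\in(0,\kappa)$,
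define
\[
 \psi_\tau(u)=\min\Bigl\{\frac1m\sum_i\bigl(\Phi(\zeta_i)-\tau_i\zeta_i\bigr)
   \Bigm|\frac1m\sum_i\zeta_i=u\Bigr\},
\]
where the $\zeta_i$ lie between $0$ and~$\kappa$. The minimizer
$\zeta(u)$ is interior and is characterized by $\Phi'(\zeta_i)=\tau_i+s$
for some $s$, and then $s=\psi_\tau'(u)$. Since $d\zeta_i/ds=V(\zeta_i)$,
each $\zeta_i(u)$ increases with $u$, and
\begin{equation}\label{second}
 (\Phi-\psi_\tau)''(u)=\frac1{V(u)}-\frac1{\frac1m\sum_iV(\zeta_i(u))} .
\end{equation}
For a function $h$, put $J(h)=\frac1n\sum_jh(b_j)-h(\lambda)$. By
Jensen's inequality, $J(h)\ge0$ when $h$ is convex.

The vector $(a_i)$ is a candidate in the definition of
$\psi_\tau(\lambda)$, and column $j$ of $Z$ is a candidate in that of
$\psi_\tau(b_j)$. Thus
\begin{align}
 \psi_\tau(\lambda)&\le\frac1m\sum_i\Phi(a_i)-\frac1m\sum_i\tau_ia_i,
   \label{one}\\
 \frac1n\sum_j\psi_\tau(b_j)&\le\frac1{mn}\sum_{i,j}\Phi(z_{ij})
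      -\frac1m\sum_i\tau_ia_i.\label{two}
\end{align}
If $\tau=\theta$, then \eqref{two} is an equality, by \eqref{lagrange}.
If $\tau=\sigma$, where $\sigma_i=\Phi'(a_i)$, then \eqref{one} is an
equality. Subtracting in each case gives
\begin{equation}\label{sandwich}
 J(\Phi-\psi_\theta)\le\Gamma\le J(\Phi-\psi_\sigma).
\end{equation}

If $V$ is convex, then \eqref{second} is nonnegative, so the left
inequality gives $\Gamma\ge0$. If $V$ is concave, then \eqref{second} is
nonpositive, so the right inequality gives $\Gamma\le0$. When $R$ is not
constant, neither $\theta$ nor $\sigma$ is constant, and so $\zeta(u)$
is not constant for any~$u$. If also $C$ is not constant and the
convexity or concavity of $V$ is strict, the inequality for $\Gamma$ is
therefore strict.

For the converses, note that $V$ is analytic. If it is not concave, then
$V''>0$ on some open interval $I$; if it is not convex, then $V''<0$ on
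some open interval~$I$. It suffices to find margins for which $\Gamma$
has the sign of $V''$ on~$I$. Choose a rational $\lambda\in I$ and a
small rational $\delta>0$. Take $m=n$ even, with $n\lambda$ and $n\delta$
integers. Let half of the $a_i$ equal $\lambda+\delta$ and the other
half $\lambda-\delta$, and let $b_j=a_j$. These margins are interior, as
the matrix $(a_i+b_j-\lambda)$ shows. By uniqueness, $Z$ is constant on
each of four equal blocks.

The argument above applies, with strict inequality, provided that
$\zeta_i(u)\in I$ for all $i$ and all $|u-\lambda|\le\delta$. We check
this for small~$\delta$. For $\tau=\sigma$, we have $\zeta(\lambda)=(a_i)$.
The vector $\zeta(u)$ is constant on each half of the rows, and its
entries increase with $u$ and have mean~$u$. Hence
$|\zeta_i(u)-a_i|\le2\delta$. For $\tau=\theta$, the vector $\zeta(u)$
lies entrywise between the two distinct columns of~$Z$. The four values
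of $Z$ have mean $\lambda$, and comparison with $(a_i+b_j-\lambda)$
shows that the mean of $\Phi$ over them tends to $\Phi(\lambda)$ as
$\delta\to0$. As $\Phi$ is strictly convex, all four values tend
to~$\lambda$. In both cases $\zeta_i(u)\in I$ when $\delta$ is small
enough.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{shapiro}]
Put $v=e^\theta$. Since $\kappa\ge2$, we have
$K(\theta)=v+\frac12v^2+O(v^3)$ as $v\to0$. It follows that
$V(z)=z+z^2+O(z^3)$ as $z\to0$, so $V$ is not concave. Since $\kappa$ is
finite, the positive function $V$ tends to 0 at both ends of
$(0,\kappa)$, so it is not convex. Now apply Theorem~\ref{general}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Bar09} A.~Barvinok, Asymptotic estimates for the number of
contingency tables, integer flows, and volumes of transportation
polytopes, \textit{Int. Math. Res. Not.} (2009), 348--385.

\bibitem{Bar10} A.~Barvinok, On the number of matrices and a random
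matrix with prescribed row and column sums and 0--1 entries,
\textit{Adv. Math.} \textbf{224} (2010), 316--339.

\bibitem{BH} A.~Barvinok and J.~A.~Hartigan, An asymptotic formula for
the number of non-negative integer matrices with prescribed row and
column sums, \textit{Trans. Amer. Math. Soc.} \textbf{364} (2012),
4323--4368.

\bibitem{BG} A.~Bufetov and V.~Gorin, Stochastic monotonicity in Young
graph and Thoma theorem, \textit{Int. Math. Res. Not.} (2015),
12920--12940.

\bibitem{CM01} E.~R.~Canfield and B.~D.~McKay, Asymptotic enumeration of
dense 0-1 matrices with equal row sums and equal column sums,
\textit{Electron. J. Combin.} \textbf{12} (2005), R29.

\bibitem{CM} E.~R.~Canfield and B.~D.~McKay, Asymptotic enumeration of
integer matrices with large equal row and column sums,
\textit{Combinatorica} \textbf{30} (2010), 655--680. We refer to the
arXiv version, entitled \textit{Asymptotic enumeration of integer
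matrices with constant row and column sums}.

\bibitem{CKS} H.~Chen, A.~Khare and S.~Sahi, Majorization via positivity
of Jack and Macdonald polynomial differences, arXiv:2509.19649.

\bibitem{CGS} A.~Cuttler, C.~Greene and M.~Skandera, Inequalities for
symmetric means, \textit{European J. Combin.} \textbf{32} (2011),
745--761.

\bibitem{good} I.~J.~Good, On the application of symmetric Dirichlet
distributions and their mixtures to contingency tables,
\textit{Ann. Statist.} \textbf{4} (1976), 1159--1189.

\bibitem{GM} C.~Greenhill and B.~D.~McKay, Asymptotic enumeration of
sparse nonnegative integer matrices with specified row and column sums,
\textit{Adv. in Appl. Math.} \textbf{41} (2008), 459--481.

\bibitem{Harris} T.~E.~Harris, A correlation inequality for Markov
processes in partially ordered state spaces, \textit{Ann. Probab.}
\textbf{5} (1977), 451--454.

\bibitem{KK} J.~Keilson and A.~Kester, Monotone matrices and monotone
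Markov processes, \textit{Stochastic Process. Appl.} \textbf{5} (1977),
231--241.

\bibitem{LO} R.~Lata{\l}a and K.~Oleszkiewicz, Between Sobolev and
Poincar\'e, in \textit{Geometric Aspects of Functional Analysis},
Lecture Notes in Math. 1745, Springer, 2000, 147--168.

\bibitem{LMY} J.~Leake and M.~Mohammadi Yekta, Log-concavity and
approximate counting for totally unimodular polytopes, arXiv:2609.39917.

\bibitem{LP} H.~Lyu and I.~Pak, On the number of contingency tables and
the independence heuristic, \textit{Bull. Lond. Math. Soc.} \textbf{54}
(2022), 242--255.

\bibitem{MOA} A.~W.~Marshall, I.~Olkin and B.~C.~Arnold,
\textit{Inequalities: Theory of Majorization and Its Applications},
2nd ed., Springer, 2011.

\bibitem{OAI} OpenAI, An FPRAS for cell-bounded contingency tables,
preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{OR} E.~Ordentlich and R.~M.~Roth, Two-dimensional
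weight-constrained codes through enumeration bounds, \textit{IEEE Trans.
Inform. Theory} \textbf{46} (2000), 1292--1301.

\bibitem{Shapiro} A.~Shapiro, Contingency tables with uniformly bounded
entries, arXiv:1102.2883.

\bibitem{EC2} R.~P.~Stanley, \textit{Enumerative Combinatorics}, Vol.~2,
Cambridge University Press, 1999.

\end{thebibliography}

\end{document}
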